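\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inprod}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sparse Johnson-Lindenstrauss Transforms via Dense Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kane and Nelson showed that a random matrix with $k=O(\eps^{-2}\log(1/\delta))$ rows and $s=O(\eps^{-1}\log(1/\delta))$ non-zero entries per column preserves the $\ell_2$ norm of a fixed vector up to $1\pm\eps$ with probability $1-\delta$. We prove their theorem from scratch in about a page, for both of their constructions and under bounded independence. The proof rests on one observation: the moments of the error are dominated by those of a \emph{dense} sign matrix whose rows are each kept with probability $(s/k)^2$. What remains is the textbook calculation for a dense row.
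\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is the distributional form of the lemma of Johnson and Lindenstrauss.

\begin{lemma}[JL Lemma \cite{JL84}]\label{lem:jl}
Let $d\ge1$ and $\eps,\delta\in(0,1/2)$. There is a random matrix $S\in\R^{k\times d}$ with $k=O(\eps^{-2}\log(1/\delta))$ such that every unit vector $x\in\R^d$ satisfies
$$\Pr_S\big(\,|\|Sx\|_2-1|>\eps\,\big)<\delta .$$
\end{lemma}

If each column of $S$ has $s$ non-zero entries, then computing $Sx$ costs $O(s)$ operations per non-zero coordinate of $x$, so one would like $s$ to be small. Achlioptas \cite{Ach03} showed that two thirds of the entries can be zero on average. Dasgupta, Kumar, and Sarl\'os \cite{DKS10} made $s$ nearly linear in $1/\eps$ at the price of further powers of $\log(1/\delta)$, and their bound was sharpened in \cite{KN10,BOR10}. Kane and Nelson \cite[Theorem 13]{KN14} then obtained $s=O(\eps^{-1}\log(1/\delta))$ with the same order of $k$. Their proof bounds the moments of the error in one row by counting labeled multigraphs, and it combines the rows by estimating a multinomial sum.

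Cohen, Jayram, and Nelson \cite{CJN18} gave two simpler proofs. The first conditions on the locations of the non-zero entries and applies the Hanson-Wright inequality \cite{HW71}. It then needs an operator norm bound, and a moment bound for a random Frobenius norm, which comes from binomial moments. The second works with the moment generating function: it passes to independent entries and estimates a sparse row with the help of decoupling. Sk\'orski \cite{Sko24} also passes to independent sparse rows, and proves a Poisson-type bound with accurate constants. These last two arguments are the closest to ours. Among other approaches, Li \cite{Li24} uses an extension of the Hanson-Wright inequality, and Houen and Thorup \cite{HT23} use decoupling to accommodate faster hash functions. Heidary \cite{Hei26} uses operators on a tensor product to prove an optimal subspace embedding theorem, whose one-dimensional case covers the fully independent block construction defined below.

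\paragraph{Main Contribution:} We prove the theorem of Kane and Nelson without ever estimating a sparse row. The row-by-row proofs above already compare moments term by term, in order to remove the dependence between entries. We show that this comparison, made against a different random variable, removes the sparsity within the rows as well. Graph counting, the Hanson-Wright inequality, decoupling, matrix norms, and binomial moments all become unnecessary. The only tools left are Markov's inequality and two one-dimensional Gaussian integrals.

\bigskip

Section~\ref{sec:notation} states the hypotheses and checks them for the two constructions. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:tight} examines how much the comparison loses, and Section~\ref{sec:open} poses a question.

\subsection{Our Approach}

Both constructions of \cite{KN14} have entries
$$S_{r,i}=\eta_{r,i}\sigma_{r,i}/\sqrt s,$$
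where the $\sigma_{r,i}$ are random signs and the $\eta_{r,i}\in\{0,1\}$ mark $s$ locations in each column. In the \emph{graph construction}, the locations in a column form a uniformly random $s$-subset of the $k$ rows. In the \emph{block construction}, the rows are split into $s$ blocks of size $k/s$, and column $i$ picks a uniformly random location $h(i,a)$ in each block $a$.

Fix a unit vector $x$. Since each column has exactly $s$ marked locations, the diagonal terms of $\|Sx\|_2^2$ sum to $1$. The error $Z=\|Sx\|_2^2-1$ therefore satisfies
\begin{equation}\label{eq:Z}
sZ=\sum_{r=1}^k\sum_{i\ne j}\eta_{r,i}\eta_{r,j}\,\sigma_{r,i}\sigma_{r,j}\,x_ix_j .
\end{equation}
A row can contribute only if two of its entries are non-zero, and two given entries are both non-zero with probability $p^2$, where $p=s/k$. We charge each row this factor $p^2$ once, and let it have all its other entries for free. That is, we replace all the products $\eta_{r,i}\eta_{r,j}$ in row $r$ by a single coin $b_r\in\{0,1\}$ with $\E b_r=p^2$, and define
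\begin{equation}\label{eq:W}
W=\sum_{r=1}^k\sum_{i\ne j}b_r\,\tau_{r,i}\tau_{r,j}\,x_ix_j=\sum_{r=1}^k b_r\big(\inprod{\tau_r,x}^2-1\big).
\end{equation}
Here $\tau_r$ is uniform in $\{-1,1\}^d$, and $b_1,\ldots,b_k,\tau_1,\ldots,\tau_k$ are mutually independent. The replacement can only increase moments (Lemma~\ref{lem:compare}), and $W$ is handled just as in the dense JL lemma (Lemma~\ref{lem:dense}).

The new step is the comparison with $W$, and the other ingredients are known. Term-by-term domination under negative correlation is from \cite{KN14}, where a factor $(s/k)^2$ per row also emerges at the end of the graph count \cite[Corollary 12]{KN14}. The bound for a dense row is due to Achlioptas \cite{Ach03}, and proving it with an auxiliary Gaussian is a standard device (see e.g.\ \cite{IN07}).

\section{Conventions and Notation}\label{sec:notation}

We write $[n]=\{1,\ldots,n\}$ and $\log=\log_2$. Throughout, $x\in\R^d$ is a fixed unit vector, $1\le s\le k$, and $p=s/k$. Sums over $i\ne j$ run over ordered pairs in $[d]$. A \emph{position} is an element of $[k]\times[d]$. As in \cite{KN14,CJN18}, only three properties of $S$ matter.

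\begin{definition}\label{def:adm}
The random matrix $S$ with entries $\eta_{r,i}\sigma_{r,i}/\sqrt s$ is \emph{$\ell$-admissible} if
\begin{enumerate}
\item[(i)] every column of $\eta\in\{0,1\}^{k\times d}$ contains exactly $s$ ones;
\item[(ii)] $\E\prod_{(r,i)\in T}\eta_{r,i}\le p^{|T|}$ for every set $T$ of at most $\ell$ positions;
\item[(iii)] the $\sigma_{r,i}$ are $2\ell$-wise independent uniform signs, and $\sigma$ is independent of $\eta$.
\end{enumerate}
\end{definition}

Both constructions satisfy (i), and we always draw the signs as in (iii). For (ii) in the block construction, it is enough that $h$ be $\ell$-wise independent. Indeed, if two positions of $T$ share a column and a block, then the product is zero. Otherwise $T$ prescribes the values of $h$ at $|T|$ distinct arguments, an event of probability $p^{|T|}$.

For (ii) in the graph construction, it is enough that the columns of $\eta$ be $\ell$-wise independent. Indeed, $t$ given positions in one column are all marked with probability $\prod_{a=0}^{t-1}\frac{s-a}{k-a}\le p^t$ if $t\le s$, and with probability zero if $t>s$. These probabilities multiply over the at most $\ell$ columns that $T$ meets.

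\section{Analysis of the Random Hashing Constructions}\label{sec:main}

We begin by comparing the variables in Eq.~\eqref{eq:Z} and Eq.~\eqref{eq:W}.

\begin{lemma}\label{lem:compare}
We have $\E W^n\ge0$ for every integer $n\ge0$. If $S$ is $\ell$-admissible and $n\le\ell$, then
$$0\le\E(sZ)^n\le\E W^n .$$
\end{lemma}

\begin{proof}
Expand $(sZ)^n$ and $W^n$. In both, the terms are indexed by sequences $(r_u,i_u,j_u)_{u=1}^n$ with $i_u\ne j_u$. For such a sequence, let $T$ be the set of positions in the list $(r_1,i_1),(r_1,j_1),\ldots,(r_n,i_n),(r_n,j_n)$, let $R=\{r_1,\ldots,r_n\}$, and let $c=\prod_u x_{i_u}x_{j_u}$.

Call the sequence \emph{even} if every position occurs an even number of times in the list. An even sequence has $c\ge0$ and $|T|\le n$. The product of the signs has mean $1$ for an even sequence and mean $0$ for any other. Hence
$$\E W^n=\sum_{\text{even}}c\cdot p^{2|R|},\qquad\text{and for $n\le\ell$,}\qquad \E(sZ)^n=\sum_{\text{even}}c\cdot\E\prod_{(r,i)\in T}\eta_{r,i} .$$
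All terms are nonnegative. Since $i_u\ne j_u$, each row in $R$ contains at least two positions of $T$. Thus $\E\prod_{(r,i)\in T}\eta_{r,i}\le p^{|T|}\le p^{2|R|}$ by (ii).
\end{proof}

\begin{lemma}\label{lem:dense}
For $0\le\lambda<1/2$, \ $\displaystyle \E e^{\lambda W}\le\exp\Big(\frac{s^2}{k}\cdot\frac{\lambda^2}{1-2\lambda}\Big)$.
\end{lemma}

\begin{proof}
Let $Y=\inprod{\tau_1,x}$, and let $g$ be an independent standard Gaussian. For every real $t$ we have $\E e^{tg}=e^{t^2/2}$ and $\E e^{tY}=\prod_i\cosh(tx_i)\le e^{t^2/2}$. Therefore
$$\E e^{\lambda Y^2}=\E e^{\sqrt{2\lambda}\,gY}\le\E e^{\lambda g^2}=\frac1{\sqrt{1-2\lambda}} .$$
Using $e^{-2\lambda}\le1-2\lambda+2\lambda^2$, we get
$$\E e^{\lambda(Y^2-1)}\le\sqrt{1+\frac{2\lambda^2}{1-2\lambda}}\le1+\frac{\lambda^2}{1-2\lambda} .$$
The $k$ summands of $W$ are independent, so
\[\E e^{\lambda W}=\Big(1-p^2+p^2\,\E e^{\lambda(Y^2-1)}\Big)^k\le\exp\Big(kp^2\cdot\frac{\lambda^2}{1-2\lambda}\Big).\qedhere\]
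\end{proof}

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/2)$, and let $\ell\ge\log(1/\delta)$ be an even integer. If $S$ is $\ell$-admissible with $s\ge16\ell/\eps$ and $k\ge64\ell/\eps^2$, then
$$\E Z^\ell<\eps^\ell\delta\qquad\text{and}\qquad\Pr(|Z|>\eps)<\delta .$$
\end{theorem}

\begin{proof}
Set $\lambda=4\ell/(\eps s)\le1/4$. Lemma~\ref{lem:dense} gives $\E e^{\lambda W}\le\exp(32\ell^2/(\eps^2k))\le e^{\ell/2}$. Since $W$ is bounded, $\E e^{\lambda W}=\sum_n\lambda^n\E W^n/n!$. By Lemma~\ref{lem:compare} all terms of this series are nonnegative, so the term $n=\ell$ is at most $e^{\ell/2}$. By Lemma~\ref{lem:compare} again, and $\ell!\le\ell^\ell$,
$$\E Z^\ell\le\frac{\E W^\ell}{s^\ell}\le\frac{\ell!\,e^{\ell/2}}{(\lambda s)^\ell}\le\Big(\frac{\eps\sqrt e}{4}\Big)^\ell<\Big(\frac\eps2\Big)^\ell\le\eps^\ell\delta .$$
As $\ell$ is even, Markov's inequality applied to $Z^\ell$ gives the tail bound.
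\end{proof}

To obtain \cite[Theorem 13]{KN14}, take the least even $\ell\ge\log(1/\delta)$ and the least power of two $m\ge4/\eps$, and set
$$s=4m\ell=\Theta(\eps^{-1}\log(1/\delta)),\qquad k=ms=\Theta(\eps^{-2}\log(1/\delta)).$$
Then $s$ divides $k$, and Theorem~\ref{thm:main} applies to both constructions. The conclusion stated in \cite{KN14} is $\Pr(|Z|>2\eps-\eps^2)<\delta$, which follows because $\eps\le2\eps-\eps^2$. Lemma~\ref{lem:jl} also follows, because $|\|Sx\|_2-1|\le|Z|$. This completes the proof. The next two remarks recover the supplementary claims that accompany the theorem in \cite{KN14}.

\begin{remark}\label{rem:moments}
The first conclusion of Theorem~\ref{thm:main} is the JL moment property, which is what the linear algebra applications in \cite[Section 6]{KN14} require. Moreover, the theorem asks only for lower bounds on $s$ and $k$. One matrix therefore serves several pairs $(\eps,\delta)$ at once, if $\ell$, $s$, and $k$ each meet the largest of their requirements.
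\end{remark}

\begin{remark}\label{rem:seed}
The fully independent variables $b_r,\tau_r$ occur only in the analysis and cost no random bits. Assume $k<d$, since otherwise the identity map will do. For the block construction with $k/s$ a power of two, $h$ and $\sigma$ can be read off from two random polynomials of degree less than $2\ell$ over a field of characteristic two and size $\Theta(kd)$. This takes $O(\log(1/\delta)\log d)$ random bits.

For the graph construction we can use almost independent permutations, as Kane and Nelson do. By \cite{KNR09}, $O(\ell\log k+\log(1/\gamma))$ bits suffice to sample a permutation of $[k]$ whose values at any $\ell$ points are within statistical distance $\gamma$ of those of a uniform permutation. Take $\gamma=p^\ell$, draw such permutations $\pi_1,\ldots,\pi_d$ from $\ell$-wise independent seeds, and let $\eta_{r,i}=1$ exactly when $\pi_i(r)\le s$. This takes $O(\log^2(1/\delta)\log d)$ bits. For $1\le t\le\ell$, any $t$ positions in a column are all marked with probability at most $p^t+\gamma\le(2p)^t$, so (ii) holds with $2p$ in place of $p$. Running the proof with $\E b_r=\min\{1,2p\}^2$ multiplies the exponent in Lemma~\ref{lem:dense} by at most $4$. Theorem~\ref{thm:main} thus holds for this distribution once $k\ge256\ell/\eps^2$.
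\end{remark}

\section{Tightness of the comparison}\label{sec:tight}

Making a row dense may look wasteful. However, if $x$ has only two non-zero coordinates, then $|T|=2|R|$ in every non-zero term, and the last inequality in the proof of Lemma~\ref{lem:compare} is an equality. The vector $(1/\sqrt2,1/\sqrt2,0,\ldots,0)$ is also the main hard instance in \cite[Section 5]{KN14}, where $s=\Omega(\eps^{-1}\log(1/\delta))$ is shown to be necessary for these constructions when $k=\Theta(\eps^{-2}\log(1/\delta))$ and $\delta$ is small. Under full independence, the comparison even retains the leading constant of the dense JL lemma.

\begin{theorem}\label{thm:tail}
If $S$ is $\ell$-admissible for every $\ell$, then for every $\eps>0$,
$$\Pr(|Z|>\eps)\le2\exp\Big(-\frac{\eps^2k}{4(1+\eps k/s)}\Big).$$
\end{theorem}

\begin{proof}
Lemma~\ref{lem:compare} now applies to every $n$, so comparing power series gives $\E e^{\pm\lambda sZ}\le\E e^{\lambda W}$ for $\lambda\ge0$. Put $v=s^2/k$, $t=\eps s$, and $\lambda=t/(2v+2t)$. By Markov's inequality and Lemma~\ref{lem:dense}, each of the events $sZ>t$ and $-sZ>t$ has probability at most
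\[\exp\Big(-\lambda t+\frac{v\lambda^2}{1-2\lambda}\Big)=\exp\Big(-\frac{t^2}{4(v+t)}\Big)=\exp\Big(-\frac{\eps^2k}{4(1+\eps k/s)}\Big).\qedhere\]
\end{proof}

Thus for any $\alpha>0$, the conditions $k\ge4(1+\alpha)\eps^{-2}\ln(2/\delta)$ and $s\ge\eps k/\alpha$ give $\Pr(|Z|>\eps)\le\delta$. A bound with this leading constant was obtained earlier by Sk\'orski \cite{Sko24}.

The comparison does discard the factor $p^{|T|-2|R|}$. It therefore does not give the finer dependence on $\ln(k/s)$ in the row estimate \cite[Lemma 11]{KN14}. Kane and Nelson drop that dependence too before proving their theorem.

\section{Open Problems}\label{sec:open}

Lemma~\ref{lem:compare} depends on the coefficient $c$ of an even sequence being nonnegative. When one embeds a subspace instead of a single vector, $c$ becomes a product of inner products and can have either sign.

\bigskip

\noindent\textbf{Question:} Is there a comparison with dense rows that yields a short proof of the subspace embedding theorem of \cite{Hei26}?

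\end{document}
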